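\documentclass[nofootinbib]{revtex4}

\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beqn}{\begin{eqnarray}}
\newcommand{\eeqn}{\end{eqnarray}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sltwoR}{$sl(2,{\mathbb R})$}
\newcommand{\slquadR}{$sl^{(2)}(2,{\mathbb R})$}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\U}{{\cal U}}
\newcommand{\T}{{\cal T}}
\newcommand{\g}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Quadratic deformations of \sltwoR\ in arbitrary
finite-dimensional invariant subspaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite-dimensional space of polynomials is shown to carry an
irreducible representation of a quadratic deformation of \sltwoR,
realized by differential operators with polynomial coefficients.
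This provides a hidden algebra for the monomial spaces of Post and
Turbiner, whatever their dimension and their gaps. In one variable,
no finite-dimensional Lie algebra can do the same while preserving a
larger finite-dimensional space of polynomials, as our generators do.
In two or more variables, \sltwoR\ itself is always sufficient.
\end{abstract}

\maketitle

\section{Introduction}
\label{Section1}

A differential operator is quasi-exactly solvable (Q.E.S.) when it
preserves a known finite-dimensional space of functions, so that a
part of its spectrum is that of a matrix. We refer to \cite{Ush} for
a review. The basic example of such a space is
$P_N=\la 1,x,\ldots,x^N\ra$. With $\partial=d/dx$ and $D=x\partial$,
it is preserved by
\be
j_0=D-\frac{N}{2},\qquad j_+=x(N-D),\qquad j_-=\partial,
\label{Eq1}
\ee
which satisfy the commutation relations of \sltwoR,
\be
[j_0,j_\pm]=\pm j_\pm,\qquad [j_+,j_-]=2j_0. \label{Eq2}
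\ee
Their action on $P_N$ is irreducible.\footnote{Throughout,
``irreducible'' means irreducible after complexification.} Any
operator preserving $P_N$ is therefore a polynomial in them, up to an
operator annihilating $P_N$. In this sense \sltwoR\ is the hidden
algebra of $P_N$ \cite{Tur}.

Post and Turbiner \cite{PT} classified the operators preserving an
arbitrary space of monomials. They found no comparable structure
behind these operators, not even for
\be
V_3=\la 1,x,x^3\ra. \label{Eq3}
\ee
Debergh, Ndimubandi and Van den Bossche \cite{DNV} then showed that
three pairs of second-order operators preserving $V_3$ each generate a
cubic deformation of \sltwoR, together with a first-order diagonal
operator $J_0$. In all three cases $V_3$ splits into representations
of dimensions one and two, so that none of these algebras accounts
for all the operators preserving $V_3$.

The study of second-order ladder operators was continued in higher
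dimensions in \cite{DV} and, recently, by Li, Marquette, Post and
Zhang \cite{LMPZ}. The latter authors prove that such ladders can
connect four or more monomials only when the exponents are equally
spaced. Polynomial algebras in which $J_0$ is a Hamiltonian are also
known for particular spaces, related to exceptional orthogonal
polynomials \cite{MQ}. To our knowledge, no hidden algebra has been
available for a general space of monomials, let alone of polynomials.

We obtain one here by letting $J_0$ have higher order. Our results
are the following.

\medskip\noindent
{\bf (A)} {\it Let $V\subset P_N$ be any subspace of dimension
$n=2J+1$, with $2\le n\le N$, and put $\eps=1/(N-J+1/2)$. There are
differential operators $J_0,J_\pm$ with polynomial coefficients which
satisfy the operator identities}
\beqn
\left[J_0,J_\pm\right]&=&\pm J_\pm,\label{Eq4}\\
\left[J_+,J_-\right]&=&2J_0+\eps\left(J(J+1)-3J_0^2\right),\label{Eq5}
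\eeqn
{\it preserve $V$ and $P_N$, and act irreducibly on $V$. One can
require in addition either that a prescribed basis of $V$ be the
eigenbasis of $J_0$, or that the three orders be at most
$2(2N-1)^{\mu}$, where $\mu=\min(n,N+1-n)$.}

\medskip\noindent
{\bf (B)} {\it Let a finite-dimensional Lie algebra of differential
operators in one variable, with rational coefficients and of any
order, act irreducibly on a finite-dimensional space $V$ of rational
functions, with $\dim V\ge2$. Then it preserves no other nonzero
finite-dimensional space of rational functions.}

\medskip\noindent
{\bf (C)} {\it Every nonzero finite-dimensional space of polynomials
in $d\ge2$ variables carries an irreducible representation of \sltwoR,
realized by differential operators with polynomial coefficients.}

\medskip
Since $N$ can be increased at will, (A) applies to every
finite-dimensional space of polynomials of dimension at least two, and
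$\eps$ can be taken as small as we like. By (B), the right-hand side
of~(\ref{Eq5}) cannot be replaced in (A) by a polynomial of degree
less than two.

Our main tool is a family of automorphisms of the algebra generated
by~(\ref{Eq1}), due to Dixmier \cite{Dix}. Automorphisms of this kind
have been used to produce bispectral operators \cite{BHY},
higher-order realizations of $sl(2)$ \cite{RST}, and operators with
polynomial eigenfunctions and ladder relations \cite{Hor}. What we add
is that they can carry $P_{n-1}$ onto {\it any} subspace of $P_N$ of
the same dimension, and a quadratic algebra along with it.

In Section~\ref{Section2} we describe the representations that we
need. We realize them on $V$ in Section~\ref{Section3}, which proves
(A) and gives explicit generators for $V_3$. Section~\ref{Section4}
is devoted to (B) and (C), and Section~\ref{Section5} to our
conclusions.

\section{Finite-dimensional representations of \slquadR}
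\label{Section2}

We denote by \slquadR\ the algebra~(\ref{Eq4})--(\ref{Eq5}). It
belongs to the family of polynomial deformations studied in
\cite{Smi,Roc}. The right-hand side of~(\ref{Eq5}) equals
$\Phi(J_0)-\Phi(J_0+1)$, with
\be
\Phi(M)=(J+M)(J+1-M)\left[1-\eps\left(M-\frac12\right)\right],
\label{Eq6}
\ee
and the Casimir operator is ${\cal C}=J_+J_--\Phi(J_0)$. For our value
of $\eps$,
\be
\Phi(k-J)=\eps\,k(n-k)(N+1-k). \label{Eq7}
\ee
We thus have a representation with ${\cal C}=0$ on a basis
$v_0,\ldots,v_{n-1}$, given by
\beqn
J_0v_k&=&(k-J)\,v_k,\label{Eq8}\\
J_+v_k&=&\eps\,(N-k)(n-1-k)\,v_{k+1},\label{Eq9}\\
J_-v_k&=&k\,v_{k-1}.\label{Eq10}
\eeqn
The eigenvalues of $J_0$ are distinct, so the projector on each $v_k$
is a polynomial in $J_0$. The ladder coefficients vanish only at the
two ends of the basis. Multiplying the projectors by powers of $J_\pm$
therefore gives all the matrix units. In other words, the
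representation is irreducible and every $n\times n$ matrix is a
polynomial in $J_0,J_\pm$.

On the space $W=P_{n-1}$ this representation is realized by
\be
K_0=D-J,\qquad K_+=\eps\,x(N-D)(2J-D),\qquad K_-=\partial.
\label{Eq11}
\ee
Graded realizations of this type are well known \cite{BBD,LMPZ}. The
operators~(\ref{Eq11}) act on $v_k=x^k$ according
to~(\ref{Eq8})--(\ref{Eq10}) for every $k\ge0$. Two differential
operators agreeing on all monomials are equal, so~(\ref{Eq7}) gives
$K_+K_-=\Phi(K_0)$ and $K_-K_+=\Phi(K_0+1)$.
Relations~(\ref{Eq4})--(\ref{Eq5}) thus hold as operator identities,
and not only on $W$. The property that matters for us is that
\be
K_0=j_0+\frac N2-J,\qquad K_+=\eps\,j_+(J-K_0),\qquad K_-=j_-
\label{Eq12}
\ee
are polynomials in the generators~(\ref{Eq1}) of the {\it larger}
space $P_N$.

Deformations of any higher degree follow from the quadratic one. Let
$r$ be a polynomial without zeros among $-J,\ldots,J-1$. Replacing
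$J_+$ by $J_+r(J_0)$ keeps the representation irreducible and changes
$\Phi(M)$ into $\Phi(M)r(M-1)$. For instance, $r(M)=1+\eps(M+1/2)$
leads to the cubic algebra of Higgs \cite{Hig},
\be
[J_+,J_-]=\left[2+\eps^2\left(2J^2+2J-\frac12\right)\right]J_0
-4\eps^2J_0^3. \label{Eq13}
\ee

\section{$n$-dimensional differential realization of \slquadR}
\label{Section3}

Let $\U$ be the associative algebra generated by the identity and the
operators~(\ref{Eq1}), and let $\U_r$ be spanned by the products of at
most $r$ generators. The elements of $\U_r$ have polynomial
coefficients, are of order at most $r$, and preserve $P_N$.

We call an invertible linear map $S$ of $P_N$ {\it admissible} if
there is an automorphism $\Theta$ of $\U$ such that
\be
\Theta(u)=S\,u\,S^{-1}\quad\mbox{on } P_N,\quad\mbox{for all }u\in\U.
\label{Eq14}
\ee
Admissible maps form a group. For such a map, the operators
\be
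J_0=\Theta(K_0),\qquad J_\pm=\Theta(K_\pm) \label{Eq15}
\ee
satisfy~(\ref{Eq4})--(\ref{Eq5}) identically, because $\Theta$ is an
automorphism. By~(\ref{Eq14}) they act on $v_k=Sx^k$, $0\le k<n$,
according to~(\ref{Eq8})--(\ref{Eq10}). To prove (A) we therefore have
to find an admissible $S$ with $SW=V$.

We use two kinds of admissible maps. The first are the substitutions
$p(x)\mapsto p(a+\lambda x)$, $\lambda\ne0$. Conjugation by them
preserves the span of $j_0,j_\pm$, hence each $\U_r$. In particular,
translations turn $j_+$ into
\be
F_s=(x-s)\left[N-(x-s)\partial\right]=e^{-s\,\ad j_-}(j_+),
\qquad s\in\R, \label{Eq16}
\ee
and $F_s^{N+1}$ vanishes on $P_N$.

The second kind is that of \cite{Dix}. Let $g$ be a polynomial of
degree at most $N$ with $g(0)=0$, and put $A=g(j_+)$.
From~(\ref{Eq2}) we get
\be
[A,j_+]=0,\qquad [A,j_0]=-j_+g'(j_+),\qquad
[A,j_-]=2g'(j_+)j_0+j_+g''(j_+). \label{Eq17}
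\ee
Thus $(\ad A)^3$ annihilates the generators. By the Leibniz rule, each
element of $\U$ is annihilated by some power of the derivation
$\ad A$, so $\Theta=\exp(\ad A)$ is an automorphism of $\U$. It fixes
$j_+$, while
\beqn
\Theta(j_0)&=&j_0-j_+g'(j_+),\label{Eq18}\\
\Theta(j_-)&=&j_-+2g'(j_+)j_0+j_+\left[g''(j_+)-g'(j_+)^2\right].
\label{Eq19}
\eeqn
Condition~(\ref{Eq14}) holds with $S=e^A$, which is a finite sum on
$P_N$. After a translation, we see that every $e^{g(F_s)}$ is
admissible, with
\be
\Theta(\U_r)\subset\U_{(2N-1)r}. \label{Eq20}
\ee

We now treat in turn the two requirements of (A), and then an explicit
family of spaces.

\subsection{The case of a prescribed basis}
\label{Section3A}

Under commutation with \sltwoR, the linear maps of $P_N$ split into
irreducible components of spins $k=0,1,\ldots,N$, each occurring once
(the Clebsch--Gordan series). For $k\le N$, the operator $j_+^k$ is
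nonzero on $P_N$, commutes with $j_+$ and has weight $k$. The
component of spin $k$ is therefore spanned by the
$(\ad j_-)^i(j_+^k)$. By~(\ref{Eq16}), these are, up to nonzero
factors, the coefficients of $F_s^k$ as a polynomial in $s$. Hence the
nilpotent maps $F_s^k$, with $s\in\R$ and $1\le k\le N$, span a space
of dimension $(N+1)^2-1$, which is that of all traceless maps.

Choose a basis $X_1,X_2,\ldots$ of this space among the $F_s^k$. By
the inverse function theorem, the admissible products
$e^{t_1X_1}e^{t_2X_2}\cdots$ cover a neighbourhood of the identity in
$SL(N+1,\R)$. This group is connected, so it is generated by that
neighbourhood. Consequently, {\it every linear map of $P_N$ of
determinant one is admissible}.

Let $v_0,\ldots,v_{n-1}$ be any basis of $V$. As $n\le N$, we can
complete it to a basis $v_0,\ldots,v_N$ of $P_N$ and rescale $v_N$ so
that the map $Sx^k=v_k$ has determinant one.

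This shows that the operators~(\ref{Eq15}) generate \slquadR\ and act
on the chosen basis of $V$ as in~(\ref{Eq8})--(\ref{Eq10}). When
$V=\la x^{i_1},\ldots,x^{i_n}\ra$, we may take the monomials
themselves as this basis. The ladder operators then step from each
monomial to its neighbours, whatever the gaps between the exponents.

\subsection{The case of bounded order}
\label{Section3B}

We now show that $\mu=\min(n,N+1-n)$ exponentials and one substitution
are enough to send $W$ to $V$.

The tangent space at $W$ to the manifold of $n$-dimensional subspaces
of $P_N$ is $\T={\rm Hom}(W,P_N/W)$. For $u\in\U$ let $\pi(u)\in\T$ be
the induced map, which is the velocity of $e^{tu}W$ at $t=0$. We have
$\T=\T_1\oplus\cdots\oplus\T_N$, where the elements of $\T_m$ send
each $x^a$ to a multiple of $x^{a+m}$ modulo $W$. Thus $\T_m$ is the
space of functions on the set of integers
\be
I_m=\{a:\ 0\le a\le n-1,\ \ n\le a+m\le N\},\qquad
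|I_m|\le\min(\mu,N+1-m). \label{Eq21}
\ee

Let $m\ge1$ and let $b$ be a nonzero polynomial. Acting on $x^a$, we
find $[j_-,j_+^m\,b(D)]=j_+^{m-1}\,\tilde b(D)$, with
\be
\tilde b(a)=(a+m)(N-m+1-a)\,b(a)-a(N+1-a)\,b(a-1). \label{Eq22}
\ee
If $b$ is monic of degree $e$, the terms in $a^{e+2}$ cancel and the
coefficient of $a^{e+1}$ is $-(2m+e)\ne0$. By induction,
\be
(\ad j_-)^i(j_+^{m+i})=j_+^m\,b_{m,i}(D),\qquad \deg b_{m,i}=i.
\label{Eq23}
\ee
The polynomials $b_{m,i}$ with $i<|I_m|$ interpolate any function on
$I_m$, and $j_+^mx^a\ne0$ for $a\in I_m$. The images under $\pi$ of
the corresponding operators~(\ref{Eq23}) therefore span $\T_m$. For
these operators,~(\ref{Eq21}) gives $i<\mu$ and $m+i\le N$. It follows
that $\T$ is spanned by the vectors
\be
\pi\left((\ad j_-)^i(j_+^k)\right),\qquad 0\le i<\mu,\quad 1\le k\le N.
\label{Eq24}
\ee

Up to sign, the vectors~(\ref{Eq24}) are the derivatives of
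$\pi(F_s^k)$ at $s=0$. They are thus limits, as $\eta\to0$, of
difference quotients formed on the points $s_i=i\eta$, $0\le i<\mu$.
Spanning $\T$ is an open condition, so we can fix a small $\eta\ne0$
for which the $\pi(F_{s_i}^k)$ span $\T$. The map
\be
(g_0,\ldots,g_{\mu-1})\longmapsto
e^{g_0(F_{s_0})}\cdots e^{g_{\mu-1}(F_{s_{\mu-1}})}\,W, \label{Eq25}
\ee
defined on polynomials $g_i$ of degree at most $N$ without constant
term, then has a surjective differential at the origin. Its image
contains a neighbourhood of $W$.

It remains to bring $V$ into this neighbourhood. Choose a real point
$a$ where the Wronskian of $V$ does not vanish. Then $V$ has a basis
$w_k(x)=(x-a)^k+O((x-a)^n)$, $0\le k<n$, and
\be
\lambda^{-k}\,w_k(a+\lambda x)=x^k+O(\lambda). \label{Eq26}
\ee
The image of $V$ under the substitution $x\mapsto a+\lambda x$
therefore tends to $W$ as $\lambda\to0$. For small $\lambda\ne0$ it is
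of the form~(\ref{Eq25}), and the inverse substitution gives $V=SW$
with $S$ admissible.

We conclude from~(\ref{Eq12}) and~(\ref{Eq20}) that $J_0$ and $J_-$
can be chosen of order at most $(2N-1)^\mu$, and $J_+$ of order at
most $2(2N-1)^\mu$. This completes the proof of (A).

High orders cannot be avoided in general. Let
$V=\la x^{i_1},\ldots,x^{i_n}\ra$, with $n\ge3$ and with the
differences $i_a-i_b$, $a\ne b$, all distinct. Suppose that operators
with rational coefficients act irreducibly on $V$, obey~(\ref{Eq4}),
and have $[J_+,J_-]$ equal to any polynomial in $J_0$. Then {\it the
order of $J_0$ is at least $n-1$}.

Indeed, an operator of order less than $n$ is determined by its action
on $V$. If it preserves $V$, it is thus a linear combination of
\be
E_{ab}=x^{i_a-i_b}\prod_{c\ne b}\frac{D-i_c}{i_b-i_c}, \label{Eq27}
\ee
which realize the matrix units. The coefficient of $\partial^{n-1}$ in
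$E_{ab}$ is a nonzero multiple of $x^{i_a-i_b+n-1}$. If $J_0$ had
order less than $n-1$, no $E_{ab}$ with $a\ne b$ could appear in it,
and we would have $J_0=r(D)$ for a polynomial $r$. Applying the powers
of $J_+$ to an eigenvector of $J_0$ annihilated by $J_-$ produces an
invariant subspace, hence all of $V$. So $J_+\ne0$ and the eigenvalues
$r(i_a)$ are equally spaced. Now expand $J_+$ at $x=0$ in terms
$x^mq_m(D)$. For a nonzero term,~(\ref{Eq4}) requires
$r(D+m)-r(D)=1$, so $r$ has degree one. The exponents are then equally
spaced, contrary to our assumption.

This applies to $V_3$. The reducibility found in \cite{DNV} is thus
unavoidable as long as $J_0$ is of first order.

\subsection{The case $V=\la 1,x,\ldots,x^{N-2},x^N\ra$}
\label{Section3C}

These are the exceptional spaces of codimension one of
\cite{PT,GKM}. We take $N\ge3$, so that $N=3$ gives $V_3$. Here $n=N$,
$J=(N-1)/2$, $\eps=2/(N+2)$ and $\mu=1$, and the single exponential
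can be written down. Put
\be
y=x-\frac1N,\qquad F=F_{1/N}=y(N-y\partial),\qquad
G(F)=1+F+\cdots+F^{N-1}. \label{Eq28}
\ee
If $p=\sum_a p_ay^a\in P_N$, the coefficient of $x^{N-1}$ in $p$ is
$p_{N-1}-p_N$, while that of $y^N$ in $(1-F)p$ is $p_N-p_{N-1}$. Hence
$(1-F)V=W$, that is,
\be
V=e^{g(F)}W,\qquad g(F)=\sum_{k=1}^N\frac{F^k}{k},\qquad g'=G.
\label{Eq29}
\ee
Writing~(\ref{Eq12}) and~(\ref{Eq18})--(\ref{Eq19}) in the variable
$y$, we obtain
\beqn
J_0&=&y\partial-J-FG(F),\label{Eq30}\\
J_+&=&\eps\,F\,(J-J_0),\label{Eq31}\\
J_-&=&\partial+G(F)(2y\partial-N)+F\left[G'(F)-G(F)^2\right],
\label{Eq32}
\eeqn
of respective orders $N$, $N+1$ and $2N-1$.

For $V_3$ we have $y=x-1/3$, $F=y(3-y\partial)$ and
\beqn
J_0&=&y\partial-1-F-F^2-F^3,\label{Eq33}\\
J_+&=&\frac25\,F\,(1-J_0),\label{Eq34}\\
J_-&=&\partial+(1+F+F^2)(2y\partial-3)-3F^3-2F^4-F^5.\label{Eq35}
\eeqn
The basis $v_k=(1-F)^{-1}y^k$ reads
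\beqn
v_0&=&1+3y+6y^2+6y^3=6x^3+x+\frac49,\nonumber\\
v_1&=&y+2y^2+2y^3=2x^3+\frac x3-\frac5{27},\label{Eq36}\\
v_2&=&y^2+y^3=x^3-\frac x3+\frac2{27}.\nonumber
\eeqn
With $Fy^a=(3-a)y^{a+1}$ one checks directly that $J_0v_k=(k-1)v_k$
and $J_-v_k=kv_{k-1}$, and that $J_+v_0=\frac{12}{5}v_1$,
$J_+v_1=\frac45v_2$, $J_+v_2=0$.

In summary, the operators~(\ref{Eq33})--(\ref{Eq35}) act irreducibly
on $V_3$ and satisfy~(\ref{Eq4}) together with
\be
[J_+,J_-]=-\frac65J_0^2+2J_0+\frac45. \label{Eq37}
\ee
On $V_3$, each of the six ladder operators of \cite{DNV} is a
polynomial in this single triple.

\section{Differential realizations of Lie algebras}
\label{Section4}

We now ask whether the deformation can be removed. The answer depends
on the number of variables.

\subsection{The case of one variable}
\label{Section4A}

We work over $\C$. Let $\g$ be a Lie algebra as in (B), irreducible on
$V$, and let $V'$ be a nonzero finite-dimensional invariant space of
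rational functions. We have to show that $V'=V$.

By Lie's theorem, the image of $\g$ among the linear maps of $V$ is
not solvable, so a Levi factor of $\g$ acts nontrivially. This factor
is spanned by the $sl(2)$ subalgebras attached to its roots. We can
therefore find $l_0,l_\pm\in\g$ which satisfy~(\ref{Eq2}) and do not
all vanish on $V$.

Their Casimir operator $\Omega=l_-l_++l_0^2+l_0$ is a constant. To see
this, we use Amitsur's theorem \cite{Ami}: over a differential field
of characteristic zero, the differential operators commuting with a
given one of positive order commute with each other. The same holds
for a nonconstant operator of order zero, since only functions commute
with it. But $l_+$ and $l_-$ commute with $\Omega$ and not with each
other.

As $V$ contains an irreducible representation of $l_0,l_\pm$ of some
dimension $m\ge2$, we have
\be
\Omega=\frac{m^2-1}{4}. \label{Eq38}
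\ee
By complete reducibility, $Y=V+V'$ is a direct sum of $k$ copies of
that representation. It is enough to prove that $k=1$.

We reduce modulo a prime, a familiar device for differential operators
(see, e.g., \cite{BD}). Take a basis $y_1,\ldots,y_{km}$ of $Y$, and a
monic common denominator $\Delta(x)$ of the $y_i$ and of the
coefficients of $l_0,l_\pm$. Let $R\subset\C$ be the ring generated by
\begin{itemize}
\item the coefficients of $\Delta$ and of all the corresponding
numerators,
\item the entries of the matrices of $l_0,l_\pm$ on $Y$,
\item the inverses of $(2km)!$ and of one nonzero coefficient in the
numerator of the Wronskian of the $y_i$.
\end{itemize}
Since $R$ is finitely generated, its quotient by a maximal ideal is a
finite field $\kappa$, whose characteristic satisfies $p>2km$.
Reduction maps $R[x,1/\Delta]$ to $\kappa(x)$ and commutes with
$\partial$, so it respects~(\ref{Eq2}) and~(\ref{Eq38}).

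The reduced operators act on $\kappa(x)$. They are linear over the
field of constants $\kappa(x^p)$, and $\kappa(x)$ has dimension $p$
over this field. The reduced $y_i$ have a nonzero Wronskian, so they
span an invariant subspace $\bar Y$ of dimension $km<p/2$. We extend
the scalars to an algebraic closure of $\kappa(x^p)$ and choose a
composition series passing through $\bar Y$. Each of its factors has
some dimension $q<p$.

The possible values of $q$ follow from a classical argument \cite{RS}.
In a given factor, $l_\pm$ shift the eigenvalue of an eigenvector of
$l_0$ by $\pm1$. As $q<p$, fewer than $p$ distinct eigenvalues are
available, so the repeated action of $l_+$ or of $l_-$ on an
eigenvector ends in zero. There is thus a vector $v\ne0$ with $l_+v=0$
and $l_0v=\lambda v$. The nonzero vectors $l_-^iv$ span an invariant
subspace, so they form a basis of the factor, with eigenvalues
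$\lambda,\lambda-1,\ldots,\lambda-q+1$. The trace of $2l_0=[l_+,l_-]$
vanishes, whence $2\lambda=q-1$ and
$\Omega=\lambda(\lambda+1)=(q^2-1)/4$. Comparison with~(\ref{Eq38})
gives $q^2\equiv m^2$ modulo $p$, that is,
\be
q=m\qquad\mbox{or}\qquad q=p-m. \label{Eq39}
\ee

The dimensions of the factors add up to $p$, which is not a multiple
of $m$ because $2\le m<p$. One factor therefore has dimension $p-m$.
Since $p-m>p/2>km$, it occurs in the quotient by $\bar Y$. Hence
\be
p-m\le p-km, \label{Eq40}
\ee
and $k=1$.

We conclude that $V'=Y=V$, which is (B). In particular, if $V$ is a
proper subspace of $P_N$ of dimension at least two, no
finite-dimensional Lie algebra of operators with rational coefficients
can preserve $P_N$ and act irreducibly on $V$. Among such operators,
the quadratic algebra of (A) has the lowest possible degree.

\subsection{The case of several variables}
\label{Section4B}

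Let $P_N$ now be the space of polynomials of total degree at most $N$
in $x_1,\ldots,x_d$. It is the $N$-th symmetric power of the defining
representation of $sl(d+1,\R)$, whose generators are \cite{Tur2}
\be
\partial_a,\qquad x_a\partial_b-\frac{N}{d+1}\,\delta_{ab},\qquad
x_a\Big(N-\sum_b x_b\partial_b\Big). \label{Eq41}
\ee
We take for $\U$ the algebra they generate, and define admissible maps
by~(\ref{Eq14}) as before.

Let $F$ be a conjugate of $\partial_1$ under $SL(d+1,\R)$. It is
nilpotent on $P_N$, and $\ad F$ is nilpotent on the
generators~(\ref{Eq41}). Each element of $\U$ is thus annihilated by a
power of $\ad F$. Denoting left and right multiplication by $F$ by
$L_F$ and $R_F$, we have
\be
\ad(F^k)=(L_F-R_F)\left(L_F^{k-1}+L_F^{k-2}R_F+\cdots+R_F^{k-1}\right),
\label{Eq42}
\ee
where the two factors commute. The derivation $\ad(F^k)$ is therefore
locally nilpotent as well, and $e^{tF^k}$ is admissible.

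Order the roots so that $\partial_1$ belongs to the highest root
$\theta$. By Pieri's rule, the linear maps of $P_N$ split into the
irreducible components of highest weights $k\theta$, $k=0,\ldots,N$,
each occurring once. For $k\le N$, $\partial_1^k$ is a nonzero highest
weight vector of weight $k\theta$, so its conjugates $F^k$ span the
$k$-th component. The $F^k$ with $1\le k\le N$ thus span the traceless
maps. As in Section~\ref{Section3A}, every map of $P_N$ of determinant
one is admissible.

Let $d\ge2$ and let $V$ have dimension $n$. Choose $N\ge n-1$ so large
that $V$ is a proper subspace of $P_N$. The elements
\be
x_1\partial_2,\qquad x_2\partial_1,\qquad
\frac12(x_1\partial_1-x_2\partial_2) \label{Eq43}
\ee
of $\U$ generate \sltwoR. They act irreducibly on the homogeneous
polynomials of degree $n-1$ in $x_1,x_2$, which form an
$n$-dimensional subspace of $P_N$. Some map $S$ of determinant one
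sends this subspace to $V$.

The images of~(\ref{Eq43}) under the associated automorphism $\Theta$
therefore generate \sltwoR\ and act irreducibly on $V$, which is (C).
In particular, a space of polynomials in $x$ alone has \sltwoR\ as a
hidden algebra once a second variable is allowed in the generators.

\section{Conclusions}
\label{Section5}

We have given the structure sought by Post and Turbiner for every
finite-dimensional space $V$ of polynomials. Three differential
operators close on the quadratic algebra~(\ref{Eq4})--(\ref{Eq5}), and
every Q.E.S. operator preserving $V$ is a polynomial in them, up to an
operator annihilating $V$. The same holds for the Higgs
algebra~(\ref{Eq13}). Compared with \cite{DNV}, the space and its
dimension are arbitrary, the representation is irreducible, and the
degree of the algebra drops from three to two. The price is the order
of the generators, which Section~\ref{Section3B} shows cannot remain
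bounded. The proofs are unchanged for complex coefficients. By a
change of variable and a change of gauge, the existence statement in
(A) extends to spaces of rational functions and to monomials with
rational exponents, the coefficients being then no longer polynomial.

Three points are not settled here. First, (B) does not exclude a Lie
algebra of higher-order operators in one variable which acts
irreducibly on $V_3$ but preserves no larger $P_N$. Second, our bounds
on the orders are far apart in general; for $V_3$ they leave two and
three as the possible minimal orders of $J_0$. Third, the method needs
an ambient space $P_N$, and so does not apply to monomials with
arbitrary real exponents.

\end{document}
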